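\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\no}{\mathbb{N}_0}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}(\rn)}
\newcommand{\DG}{\mathcal{D}(\rn\setminus\Gamma)}
\newcommand{\B}{B^s_{p,q}}
\newcommand{\Bt}{B^{\bm{\tau}}_{p,q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dint}{\,\mathrm{d}}
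\newcommand{\Dd}{\mathrm{D}}
\newcommand{\lowind}{\underline{\mathfrak{s}}(\bm{\tau})}
\newcommand{\upind}{\overline{\mathfrak{s}}(\bm{\tau})}

\begin{document}

\title{Traces of Besov spaces on arbitrary closed sets and the exact range of the dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be any closed subset of $\rn$, and let $s>0$ and $0<p,q<\infty$. We prove that \emph{either} the test functions supported off $\Gamma$ are dense in the Besov space $\B(\rn)$, \emph{or} $\Gamma$ carries a probability measure $\mu$ for which the trace of $\B(\rn)$ exists. Thus Triebel's dichotomy, established for $d$-sets and extended to $h$-sets by Caetano and Haroske, needs neither regularity of the set nor local convexity of the space. For $s<n/p$ we determine exactly which spaces $L_r(\mu)$ can serve as the target. For $q=\infty$ the dichotomy survives if $p\ge1$, and it fails for every target $L_r(\mu)$ if $p<1$ and $s<n/p$.
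\end{abstract}

\section{Introduction}

Boundary value problems on irregular domains require the restriction of elements of a Besov space to a thin closed set $\Gamma\subset\rn$. Given a probability measure $\mu$ on $\Gamma$, one says that the trace exists in $L_r(\mu)$ if
\begin{equation}\label{trace}
\|f\,|\,L_r(\mu)\|\le C\,\|f\,|\,\B(\rn)\|,\qquad f\in\cS,
\end{equation}
and one then defines it by completion. There is one evident obstruction: \eqref{trace} is impossible if the space $\DG$ of test functions supported off $\Gamma$ is dense in $\B(\rn)$. We ask whether this is the only obstruction.

Triebel \cite{Tr2} proved that it is, with $r=p$, when $\Gamma$ is a $d$-set with its Hausdorff measure, and he called this alternative a \emph{dichotomy}. Building on the trace theory of Bricchi \cite{Br}, Caetano and Haroske \cite{CH1} extended the dichotomy to porous $h$-sets and generalised smoothness, for $p\ge1$ and for $q\le p<1$; see also \cite{CH2}, and \cite{Ch} for recent work on traces on thick sets. These results rely on uniform conditions on $\Gamma$ at all points and scales. For a general set with a measure fixed in advance the alternative can fail \cite{Tr2}. For general sets, therefore, the measure has to be part of the conclusion.

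If $p,q\ge1$, it can be obtained from the Hahn--Banach theorem, as is customary in potential theory \cite{AH}. If $\min\{p,q\}<1$, the space is not locally convex, and a proper closed subspace need not be annihilated by any non-zero functional. In this range Netrusov \cite{Ne1,Ne2} compared the capacities of Besov spaces, regarded as subspaces of $L_p$, with the covering contents that now bear his name; see also \cite{Nu,KM,Do}. For $p=q\le1$ the content is the Hausdorff content, and Frostman's lemma supplies a measure. We know of no corresponding theorem for $\min\{p,q\}<1$ and $p\ne q$. A second difficulty arises for $s\le n(\frac1p-1)$. There atoms need vanishing moments, and the usual way of producing them requires $\Gamma$ to be porous.

Our main result, Theorem~\ref{main}, overcomes both difficulties. For every closed $\Gamma\subset\rn$, every $s>0$ and all $0<p,q<\infty$,
\begin{align*}
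\textbf{either}\quad&\DG\text{ is dense in }\B(\rn),\\
\textbf{or}\quad&\eqref{trace}\text{ holds for some probability measure $\mu$ on }\Gamma,
\end{align*}
where $r$ is any exponent allowed by the following table.
\begin{equation}\label{table}
\begin{array}{l|l}
\text{parameters}&\text{exponents}\\ \hline
p\le q<\infty,\ \text{ or }\ p\ge1,\ q=\infty& 0<r\le p\\
1\le q<p&0<r\le q\\
q<\min\{p,1\}&0<r<q\\
p<1,\ q=\infty&\text{none}
\end{array}
\end{equation}
For $q=\infty$ density refers to the closure of $\cS$. Theorem~\ref{exact} shows that every line of the table is exact whenever $0<s<n/p$. In particular, for such $s$ and finite $q$, the dichotomy with Triebel's target $L_p$ holds for all closed sets if and only if $q\ge p$. The last line says that for $p<1$, $q=\infty$ there is a compact set for which density fails although no measure on it admits a trace. So the positive result is not a formal property of capacities. We also obtain an explicit criterion of Frostman type, Corollary~\ref{frostman}.

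The measure comes from a random procedure that turns fractional coverings by dyadic cubes into coverings of comparable cost. It allows us to replace the non-convex capacity by a convex functional. Randomised rounding goes back to \cite{RT}. Rounding on trees with a budget on each level occurs in the fire containment problem, whose unbounded integrality gap \cite{CC} (see also \cite{ABZ}) suggested our example for $q=\infty$. To dispense with porosity we use finite differences whose steps are adapted to an extremal covering.

Section~\ref{prelim} contains the definitions and the known facts that we use. In Section~\ref{closed} we construct the measures, prove the density statements, build the counterexamples, and finally combine these into the dichotomy theorems.

\section{Preliminaries}\label{prelim}

\subsection{General notation}

Throughout, $0<p<\infty$ and $0<q\le\infty$. Constants denoted by $C$ may change from line to line. For $u\ge1$ the conjugate exponent is $u'$.

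Let $\cQ_j$, $j\in\no$, be the family of dyadic cubes $2^{-j}(m+[0,1)^n)$, $m\in\mathbb Z^n$; we call $j$ their \emph{level}. The closed cube concentric with $Q$ and $a$ times as large is $aQ$. By dilating and translating one smooth function we fix functions $\psi_Q$ with $0\le\psi_Q\le1$, $\psi_Q=1$ on $2Q$ and $\supp\psi_Q\subset3Q$.

A closed set $\Gamma$ is \emph{porous} if, for some $\eta>0$, every ball $B(\gamma,\rho)$ with $\gamma\in\Gamma$ and $\rho\le1$ contains a closed ball of radius $\eta\rho$ that misses $\Gamma$. A measure \emph{on} $\Gamma$ is a Borel measure whose support is contained in $\Gamma$.

\subsection{Function spaces of generalised smoothness}

A positive sequence $\bm\tau=(\tau_j)_{j\in\no}$ is \emph{admissible} if $\log_2(\tau_{j+1}/\tau_j)$ is bounded. The lower and upper limits of this expression are $\lowind$ and $\upind$. Fix a smooth dyadic resolution of unity $(\varphi_j)_{j\in\no}$ and write $f_j=(\varphi_j\hat f)^\vee$. The space $\Bt=\Bt(\rn)$ consists of the tempered distributions with
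\[
\|f\,|\,\Bt\|=\big\|\big(\tau_j\|f_j\,|\,L_p(\rn)\|\big)_j\,\big|\,\ell_q\big\|<\infty .
\]
The choice $\tau_j=2^{js}$ gives $\B$. We call $\DG$ \emph{dense} if its closure in $\Bt$ contains $\mathcal D(\rn)$, and hence $\cS$. For $q<\infty$ this is density in the whole space.

Put $w_j=\tau_j2^{-jn/p}$. In the classical case
\[
w_j^p=2^{-jd},\qquad d:=n-sp .
\]
For a non-negative sequence $\lambda=(\lambda_Q)$ indexed by dyadic cubes, let $\lambda_j=(\lambda_Q)_{Q\in\cQ_j}$, let $\|\lambda_j\|_p$ be its $\ell_p$ quasi-norm, and set
\[
\|\lambda\|=\big\|(w_j\|\lambda_j\|_p)_j\,\big|\,\ell_q\big\|,\qquad S\lambda=\sum_Q\lambda_Q\mathbf 1_Q .
\]
We use two known facts. The first is the Plancherel--P\'olya inequality \cite[Sects.~1.3, 1.4]{Tr1}. The second is part of the atomic decomposition theorem \cite[Thm.~4.4.3]{FL}, in the form recalled in \cite[Sect.~2.3]{CH1}.

\begin{proposition}\label{known}
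{\upshape(i)} For $f\in\cS$ and $Q\in\cQ_j$ put $\lambda_Q(f)=\sup_Q|f_j|$. Then $\|\lambda(f)\|\le C\|f\,|\,\Bt\|$, and $\sum_jf_j=f$ uniformly.

{\upshape(ii)} Let $b>1$ and $K,L\in\no$ with $K>\upind$ and $L>n(\frac1p-1)_+-\lowind$. Suppose that finitely many smooth functions $g_Q$, $Q\in\cQ_j$, $j\in\no$, satisfy
\begin{gather}
\supp g_Q\subset bQ,\qquad|\Dd^\alpha g_Q|\le\lambda_Q2^{j|\alpha|}\quad(|\alpha|\le K),\label{size}\\
\int x^\alpha g_Q(x)\dint x=0\quad(|\alpha|<L).\label{moments}
\end{gather}
Then $\|\sum_Qg_Q\,|\,\Bt\|\le C_b\|\lambda\|$.
\end{proposition}

\begin{remark}\label{holes}
If $\lowind>n(\frac1p-1)_+$, then $L=0$ is allowed and \eqref{moments} is void. If $\Gamma$ is porous and $\gamma\in\overline Q\cap\Gamma$, then \eqref{moments} can be arranged without changing $g_Q$ near $\Gamma$, at the cost of larger constants in \eqref{size}. One subtracts a linear combination of rescaled fixed bumps that has the same moments and is supported in a hole inside $B(\gamma,2^{-j})$. This device comes from \cite{TW}; details are in \cite[Sect.~3.2]{CH1}.
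\end{remark}

\subsection{Dyadic capacities}

Let $E\subset\rn$ be compact and non-empty. Let $\Lambda_J$ be the set of non-negative sequences supported on the finitely many dyadic cubes of level at most $J$ that meet $E$, and let $\Lambda=\bigcup_J\Lambda_J$.

\begin{definition}
We put
\[
c(E)=\inf\{\|\lambda\|:\lambda\in\Lambda,\ S\lambda\ge1\text{ on }E\}.
\]
The same infimum over sequences with values in $\{0,1\}$ is denoted by $c^*(E)$.
\end{definition}

Clearly $c\le c^*$. In the classical case $(c^*)^p$ is a dyadic version of the Netrusov--Hausdorff content, and it depends only on $d$ and $q/p$.

Choose a finite set $E_J\subset E$ with one point in each cube of level $J$ that meets $E$. For $\lambda\in\Lambda_J$ the function $S\lambda$ takes the same values on $E_J$ as on $E$.

\begin{lemma}\label{separation}
Let $\mathcal G$ be a non-empty convex set of real functions on $E_J$ such that $\min g\le A$ for all $g\in\mathcal G$. Then there is a probability measure $\mu_J$ on $E_J$ with $\int g\dint\mu_J\le A$ for all $g\in\mathcal G$.
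\end{lemma}

\begin{proof}
Separate $\mathcal G$ from the open convex set $\{g:\min g>A\}$ by a non-zero linear functional. Being bounded below on the latter set, the functional is positive. Normalise it.
\end{proof}

\section{Besov spaces and closed sets}\label{closed}

\subsection{Existence of trace measures}

Let $x\in\Lambda_J$ satisfy $Sx\ge1$ on $E$, and let $m\ge1$. For cubes of level at most $J$ that meet $E$, define
\[
v_Q=\Big(1-\sum_{R\supsetneq Q}x_R\Big)_+,\qquad
\kappa_Q=\min\{1,x_Q/v_Q\},\qquad b_Q=\min\{1,m\kappa_Q\},
\]
with $\kappa_Q=0$ if $v_Q=0$. Think of descending through the cubes and stopping at $Q$ with probability $b_Q$. The factor $m$ makes it very unlikely that a cube with small $v_Q$ is ever reached.

\begin{lemma}\label{stick}
Let $\zeta_Q$ be random variables in $[0,1]$ with $\EE\zeta_Q=b_Q$, such that the vectors $(\zeta_Q)_{Q\in\cQ_j}$, $0\le j\le J$, are independent. Put
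\[
U_Q=\prod_{R\supsetneq Q}(1-\zeta_R),\qquad\lambda_Q=U_Q\zeta_Q .
\]
Then $S\lambda=1$ on $E$ almost surely, and
\begin{equation}\label{survival}
\EE U_Q\le v_Q^m,\qquad v_Qb_Q\le mx_Q .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma\in E$. By telescoping, $S\lambda(\gamma)=1-\prod_{Q\ni\gamma}(1-\zeta_Q)$. The largest cube $Q\ni\gamma$ with $\sum_{R\supseteq Q}x_R\ge1$ has $b_Q=1$, so $\zeta_Q=1$ almost surely. This proves the first claim. By induction on the level, $v_Q=\prod_{R\supsetneq Q}(1-\kappa_R)$. Bernoulli's inequality gives $1-b_R\le(1-\kappa_R)^m$, and independence yields $\EE U_Q\le v_Q^m$. The last inequality is clear.
\end{proof}

\begin{proposition}\label{rounding}
Let $q<\infty$ and $\theta=q/p$. Let $x\in\Lambda$ satisfy $Sx\ge1$ on $E$, and put $\xi_j=\sum_{Q\in\cQ_j}x_Q$. There is a constant $C_0=C_0(p,q)$ with the following properties.

{\upshape(i)} If $q<p$, then
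\begin{equation}\label{r1}
c^*(E)^q\le C_0\sum_jw_j^q\int_0^\infty\big(\#\{Q\in\cQ_j:x_Q>t\}\big)^\theta\dint t .
\end{equation}

{\upshape(ii)} If $p\le1$ and $q\ge p$, then
\begin{align}
c^*(E)^q&\le C_0\sum_jw_j^q\big(\xi_j^\theta+\xi_j\big),\label{r2}\\
c(E)^q&\le C_0\sum_jw_j^q\big(\xi_j^\theta+\xi_j^{\max\{q,1\}}\big).\label{r3}
\end{align}
\end{proposition}

\begin{proof}
In each case we bound $\EE\|\lambda\|^q$ for a sequence $\lambda$ from Lemma~\ref{stick}.

(i) Take $m=2/\theta$. Let $t_0,\dots,t_J$ be independent and uniform on $(0,1)$, and put $\zeta_Q=\mathbf 1_{\{t_j<b_Q\}}$ for $Q\in\cQ_j$. Then $\lambda$ has values in $\{0,1\}$. The variables $U_Q$, $Q\in\cQ_j$, are independent of $t_j$. Since $\theta<1$, Jensen's inequality and \eqref{survival} give
\[
\EE\|\lambda_j\|_p^q=\EE\Big(\sum_{Q\in\cQ_j}\lambda_Q\Big)^\theta
\le\int_0^1\Big(\sum_{Q\in\cQ_j}v_Q^m\mathbf 1_{\{t<b_Q\}}\Big)^\theta\dint t .
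\]
Group the cubes according to $2^{-k-1}<v_Q\le2^{-k}$, $k\in\no$. In the $k$th group $b_Q\le m2^{k+1}x_Q$. By subadditivity of the $\theta$th power, the integral is at most
\[
\sum_{k\ge0}2^{-2k}\int_0^\infty\big(\#\{Q\in\cQ_j:m2^{k+1}x_Q>t\}\big)^\theta\dint t .
\]
This is $4m$ times the integral in \eqref{r1}.

(ii) Take $m=\theta/\min\{q,1\}$ and fix numbers $\eta_j\in(0,1]$. Let $Q\in\cQ_j$. If $b_Q\ge\eta_j$, put $\zeta_Q=b_Q$ and $\epsilon_Q=0$. Otherwise put $\zeta_Q=\eta_j\epsilon_Q$, where $\epsilon_Q\in\{0,1\}$ has mean $b_Q/\eta_j$. All the $\epsilon_Q$ are taken independent. Since $p\le1$, we have $\zeta_Q^p\le\eta_j^p(b_Q/\eta_j+\epsilon_Q)$. Hence
\[
\|\lambda_j\|_p^p\le\eta_j^p(Z+W),\qquad
Z=\eta_j^{-1}\sum_{Q\in\cQ_j}U_Q^pb_Q,\quad W=\sum_{Q\in\cQ_j}U_Q^p\epsilon_Q .
\]
By \eqref{survival}, $\EE U_Q^q\le(\EE U_Q)^{\min\{q,1\}}\le v_Q^\theta$. As $\theta\ge1$, Minkowski's inequality gives
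\[
(\EE Z^\theta)^{1/\theta}\le\eta_j^{-1}\sum_{Q\in\cQ_j}v_Qb_Q\le m\xi_j/\eta_j .
\]
Rosenthal's inequality \cite{Ro} states that independent variables $X_i\ge0$ satisfy $\EE(\sum X_i)^\theta\le C_\theta(\sum\EE X_i^\theta+(\sum\EE X_i)^\theta)$. Conditionally on the levels less than $j$, the variable $W$ is a sum of independent variables in $[0,1]$, with mean at most $Z$. Thus $\EE W^\theta\le C\,\EE(Z+Z^\theta)$, and
\[
\EE\|\lambda_j\|_p^q\le C\eta_j^q\big(\xi_j/\eta_j+(\xi_j/\eta_j)^\theta\big).
\]
If all $\eta_j=1$, then $\lambda$ has values in $\{0,1\}$, and we obtain \eqref{r2}. This also gives \eqref{r3} for $q\le1$. For $q>1$ take $\eta_j=\xi_j$ if $0<\xi_j<1$, and $\eta_j=1$ otherwise.
\end{proof}

For $q<1$ we shall apply \eqref{r1} to the truncation $x_Q=\min\{\lambda_Q,1\}$, as in the summation of weak type estimates in \cite{STW}. By Chebyshev's inequality this $x$ satisfies
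\begin{equation}\label{trunc}
\sum_jw_j^q\int_0^\infty\big(\#\{Q\in\cQ_j:x_Q>t\}\big)^\theta\dint t\le\|\lambda\|^q\int_0^1t^{-q}\dint t=\frac{\|\lambda\|^q}{1-q},
\end{equation}
and $Sx\ge1$ wherever $S\lambda\ge1$.

\begin{corollary}\label{content}
Let $\tau_j=2^{js}$ with $s<n/p$. Let $q<\infty$, and assume that $p\le1$ or $q<1$. Then $c(E)=0$ if and only if $c^*(E)=0$.
\end{corollary}

\begin{proof}
Let $\lambda\in\Lambda$ with $S\lambda\ge1$ on $E$. If $q<p$, then $q<1$, and \eqref{r1} and \eqref{trunc} give $c^*(E)\le C\|\lambda\|$. If $q\ge p$, then $p\le1$, and \eqref{r2} applies to $x_Q=\lambda_Q^p$. Since $\sum_jw_j^q<\infty$, H\"older's inequality gives $c^*(E)^q\le C(\|\lambda\|^q+\|\lambda\|^p)$.
\end{proof}

Comparisons of this kind between capacity and content go back to Netrusov \cite{Ne1,Ne2}, and we claim no novelty for Corollary~\ref{content}. For us the point of Proposition~\ref{rounding} is that its right-hand sides are convex in $x$. Put
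\[
Y_{p,q}(\mu)=\begin{cases}L_{\min\{p,q\}}(\mu),&q\ge\min\{p,1\},\\ L_{q,\infty}(\mu),&q<\min\{p,1\},\end{cases}
\]
where $\|f\,|\,L_{q,\infty}(\mu)\|=\sup_{t>0}t\,\mu(\{|f|>t\})^{1/q}$.

\begin{proposition}\label{measure}
Let $\bm\tau$ be admissible, and let $q<\infty$ if $p<1$. If $c(E)>0$, then there is a probability measure $\mu$ on $E$ such that
\begin{equation}\label{quant}
\|f\,|\,Y_{p,q}(\mu)\|\le\frac{C}{c(E)}\,\|f\,|\,\Bt\|,\qquad f\in\cS,
\end{equation}
with $C$ independent of $E$.
\end{proposition}

\begin{proof}
Write $c=c(E)$. We first find probability measures $\mu_J$ on $E_J$ with
\begin{equation}\label{finite}
\|S\lambda\,|\,Y_{p,q}(\mu_J)\|\le C(p,q)\,c^{-1}\|\lambda\|,\qquad\lambda\in\Lambda_J .
\end{equation}

\emph{Case 1: $r:=\min\{p,q\}\ge1$.} We use the argument of Maurey's factorisation theorem \cite{Ma}. Let $\mathcal G$ consist of the convex combinations $g=\sum_it_i(S\lambda^i)^r$ with $\lambda^i\in\Lambda_J$ and $\|\lambda^i\|\le1$. Given $g$, put $\lambda_Q=(\sum_it_i(\lambda^i_Q)^r)^{1/r}$. The triangle inequalities in $\ell_{q/r}(\ell_{p/r})$ and in $\ell_r$ give $\|\lambda\|\le1$ and $S\lambda\ge g^{1/r}$. Hence $\min g\le c^{-r}$, and Lemma~\ref{separation} gives \eqref{finite}.

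\emph{Case 2: $p<1$ and $p\le q<\infty$.} Let $\Psi(x)$ be the right-hand side of \eqref{r3}. It is convex, and $\Psi(x)<c^q$ implies $\min_{E_J}Sx<1$. Lemma~\ref{separation} provides $\mu_J$ such that
\begin{equation}\label{polar}
\int Sx\dint\mu_J\le1\qquad\text{whenever }x\in\Lambda_J,\ \Psi(x)<c^q .
\end{equation}
Let $\lambda\in\Lambda_J$ with $2C_0\|\lambda\|^q<c^q$, and put $a_j=\|\lambda_j\|_p$. For $Q\in\cQ_j$ let $x_Q=\lambda_Q^p$ if $a_j\ge1$, and $x_Q=\lambda_Q$ if $a_j<1$. Then $\xi_j\le\min\{a_j,a_j^p\}$. Both $\xi_j^\theta$ and $\xi_j^{\max\{q,1\}}$ are therefore at most $a_j^q$, so $\Psi(x)<c^q$. Moreover $(S\lambda)^p\le1+Sx$. Indeed, the $p$th power is subadditive, and $t^p\le1+t$ can be applied to the sum over all levels with $a_j<1$. Thus $\int(S\lambda)^p\dint\mu_J\le2$, and \eqref{finite} follows by homogeneity.

\emph{Case 3: $q<\min\{p,1\}$.} Let $\Psi(x)$ be the right-hand side of \eqref{r1}. The integral there equals $\sum_k(k^\theta-(k-1)^\theta)x^*_k$, where $(x_k^*)$ is the decreasing rearrangement of $(x_Q)_{Q\in\cQ_j}$. The coefficients decrease, so this is a maximum of linear forms. Hence $\Psi$ is convex and homogeneous of degree one. We obtain \eqref{polar} again, and so $\int Sx\dint\mu_J\le c^{-q}\Psi(x)$ on $\Lambda_J$. With $x_Q=\min\{\lambda_Q,1\}$, \eqref{trunc} gives $\mu_J(\{S\lambda\ge1\})\le Cc^{-q}\|\lambda\|^q$. Rescaling $\lambda$ gives \eqref{finite}.

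Now let $\mu$ be a weak limit of a subsequence of $(\mu_J)$. Let $f\in\cS$ and $i\le J$. Apply \eqref{finite} to the restriction of $\lambda(f)$ to the cubes of level at most $J$ that meet $E$. By Proposition~\ref{known}(i),
\[
\|f_0+\dots+f_i\,|\,Y_{p,q}(\mu_J)\|\le Cc^{-1}\|f\,|\,\Bt\| .
\]
This passes to $\mu$, since integrals of continuous functions converge and the measure of an open set is lower semicontinuous. Finally let $i\to\infty$.
\end{proof}

\subsection{Criteria for density}

Call a compact set $E$ \emph{negligible} if every $\varphi\in\mathcal D(\rn)$ is a limit in $\Bt$ of functions in $\mathcal D(\rn\setminus E)$ supported within distance $4n$ of $\supp\varphi$. We begin with the cases in which moments cause no difficulty. The tool is the familiar smooth truncation, cf.\ \cite[Ch.~3]{AH}.

\begin{proposition}\label{easy}
Let $c(E)=0$. If $\lowind>n(\frac1p-1)_+$, or if $E$ is porous, then $E$ is negligible.
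\end{proposition}

\begin{proof}
Let $\lambda\in\Lambda_J$ with $S\lambda\ge1$ on $E$. We may assume that all $\lambda_Q\le1$. Put $F_{-1}=0$ and $F_j=\sum_{i\le j}\sum_{Q\in\cQ_i}\lambda_Q\psi_Q$. Then $|\Dd^\alpha F_j|\le C_\alpha2^{j|\alpha|}$ for $\alpha\ne0$. Fix a smooth function $\Theta$ on $\mathbb R$ with $\Theta(0)=0$ and $\Theta=1$ on $[\frac12,\infty)$. Then $\Theta(F_J)=1$ near $E$. Telescoping gives $\varphi\,\Theta(F_J)=\sum_Qg_Q$, where
\[
g_Q=\lambda_Q\psi_Q\,\varphi\int_0^1\Theta'\big((1-t)F_{j-1}+tF_j\big)\dint t,\qquad Q\in\cQ_j .
\]
By the chain rule these functions satisfy \eqref{size} up to a factor $C_\varphi$. If necessary, modify the non-zero ones as in Remark~\ref{holes}. Their sum $g$ equals $\varphi$ near $E$, is supported within distance $4n$ of $\supp\varphi$, and satisfies $\|g\,|\,\Bt\|\le C_\varphi\|\lambda\|$. Since $\|\lambda\|$ can be arbitrarily small, $\varphi-g$ is the required approximation.
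\end{proof}

Without holes of uniform size, a correction of the moments of one atom may land on another part of $E$ and have to be corrected in turn. We arrange that each round of corrections multiplies amplitudes by a fixed constant, while it reduces the total cost of the cubes involved by an arbitrarily large factor.

\begin{proposition}\label{hard}
Let $\tau_j=2^{js}$ with $0<s<n/p$, and let $q<\infty$. If $c^*(E)=0$, then $E$ is negligible.
\end{proposition}

\begin{proof}
Recall that $0<d<n$ and $\theta=q/p$. Fix $K$ and $L\ge1$ as in Proposition~\ref{known}(ii). Let $M\ge8$ be a large power of $2$. Constants without a subscript $M$ do not depend on $M$, and no constant depends on the covering. A dyadic cube of side $M^{-t}$, $t\in\no$, is said to have \emph{rank} $t$. For a finite family $\cF$ of such cubes, $\cF_t$ denotes those of rank $t$. The indicator sequence of $\cF$ satisfies
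\[
\|\mathbf 1_\cF\|^q=\sum_t(M^{-td}\#\cF_t)^\theta .
\]
Replacing each cube of a covering by the smallest ranked cube containing it increases this quasi-norm by at most a factor $C_M$. So $E$ has finite coverings $\cF$ by ranked cubes with $\|\mathbf 1_\cF\|$ arbitrarily small.

\emph{Step 1: an extremal covering.} For $i\in\no$ put
\[
z_i(\cF)=\sum_{t\ge0}2^{-|i-t|}M^{-td}\#\cF_t,\qquad\beta_i=\sum_{t\ge0}2^{-|i-t|}M^{-td},
\]
and let $\Phi(\cF)=\sum_i(\beta_i+z_i(\cF))^\theta$. We have $\Phi(\emptyset)\le C$ and
\[
\|\mathbf 1_\cF\|^q\le\sum_iz_i(\cF)^\theta\le C\|\mathbf 1_\cF\|^q .
\]
Given $0<\varepsilon<1$, there is therefore a covering with $\Phi<\Phi(\emptyset)+\varepsilon$. Let $T$ be its largest rank. Let $\cC$ minimise $\Phi$ among the coverings of $E$ by cubes of rank at most $T$ that meet $E$. Put $a_i=\beta_i+z_i(\cC)$ and
\[
\omega_t=M^{-td}\sum_i2^{-|i-t|}a_i^{\theta-1},\qquad
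\omega(\cF)=\sum_t\omega_t\#\cF_t=\sum_ia_i^{\theta-1}z_i(\cF).
\]
The series converge because $2^{-i}\le a_i\le C$. Note that $\omega_{t-1}\le2M^d\omega_t$.

For $a>0$ and $0\le z,e\le a$ we have
\begin{equation}\label{elem}
(a-z+e)^\theta\le a^\theta+a^{\theta-1}\big(\theta2^\theta e-\min\{\theta,1\}z\big).
\end{equation}
For $\theta\le1$ this follows from concavity. For $\theta>1$ use $(a-z)^\theta\le a^{\theta-1}(a-z)$ and the mean value theorem. Summing \eqref{elem} with $a=a_i$, $z=z_i(\cC)$ and $e=0$ gives
\begin{equation}\label{total}
\omega(\cC)\le C\varepsilon .
\end{equation}
Let $P$ have rank $t-1$, where $1\le t\le T$, and let $\cF=\{R\in\cC:R\subsetneq P\}$. If $\cF\ne\emptyset$, then $(\cC\setminus\cF)\cup\{P\}$ competes with $\cC$. Apply \eqref{elem} with $z=z_i(\cF)$ and $e=z_i(\{P\})\le\beta_i$. Minimality gives the packing estimate
\begin{equation}\label{packing}
\omega(\{R\in\cC:R\subsetneq P\})\le C\omega_{t-1}\le CM^d\omega_t .
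\end{equation}
Finally,
\begin{equation}\label{sub}
\|\mathbf 1_\cF\|^q\le C\,\omega(\cF)^{\min\{\theta,1\}}\qquad\text{for all }\cF\subset\cC .
\end{equation}
For $\theta\ge1$ this follows from $z_i(\cF)\le a_i$. For $\theta<1$ H\"older's inequality gives $\sum_iz_i(\cF)^\theta\le\omega(\cF)^\theta\Phi(\cC)^{1-\theta}$. By \eqref{total} and \eqref{sub}, $\cC_0=\emptyset$ once $\varepsilon$ is small.

\emph{Step 2: choice of translations.} To each $R\in\cC_t$ we assign a vector
\[
y_R\in M^{-t}\mathbb Z^n,\qquad|y_R|_\infty\le M^{1-t}/(8L).
\]
Write $R\to R'$ if $R'\in\cC$ has larger rank than $R$ and $R'\subset5R+ky_R$ for some $k\in\{1,\dots,L\}$. We claim that, for large $M$, the vectors can be chosen so that for $1\le k\le L$:
\begin{itemize}
\item[(a)] $(3R+ky_R)\cap3R'=\emptyset$ for all $R,R'\in\cC_t$;
\item[(b)] the cubes $R+ky_R$, $R\in\cC_t$, are distinct;
\item[(c)] $\omega(\{R':R\to R'\})\le\delta\omega_t$ for $R\in\cC_t$, where $\delta=CM^{d-n}$.
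\end{itemize}
Treat the cubes of $\cC_t$ one at a time. Let $P\supset R$ have rank $t-1$. By \eqref{packing}, the members of $\cC$ of rank at least $t$ inside $3P$ have total weight at most $CM^d\omega_t$. In particular, at most $CM^d$ of them have rank $t$. There are at least $(M/(8L))^n$ candidates for $y_R$. Only cubes $R'\subset3P$ can cause a violation of (a) or (b), and each excludes at most $C$ candidates. So (a) and (b) exclude at most $CM^d$ candidates in all.

Next, all the sets $5R+ky$ lie in $3P$, and a given cube lies in $5R+ky$ for at most $C$ pairs $(k,y)$. The average over the candidates of the left side of (c) is thus at most $CM^{d-n}\omega_t$. With a suitable constant in $\delta$, at least half of the candidates satisfy (c). Since $d<n$, the claim follows.

\emph{Step 3: the approximation.} Order each $\cC_t$, and for $R\in\cC_t$ put
\[
\chi_R=\psi_R\prod_{R'\in\cC_t,\,R'<R}(1-\psi_{R'}),\qquad
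\rho_t=1-\sum_{R\in\cC_t}\chi_R=\prod_{R\in\cC_t}(1-\psi_R).
\]
These functions take values in $[0,1]$, and their derivatives of order $\alpha$ are bounded by $C_\alpha M^{t|\alpha|}$. Start with $u_0=\varphi$. For $t=1,\dots,T$ and $R\in\cC_t$ define
\[
h_R=\chi_Ru_{t-1},\qquad g_R=\sum_{k=0}^L(-1)^k\binom Lkh_R(\cdot-ky_R),
\]
and put $u_t=u_{t-1}-\sum_{R\in\cC_t}g_R$. As a difference of order $L$, the function $g_R$ satisfies \eqref{moments}. It is supported in $(M+3)R$. Also
\begin{equation}\label{recursion}
u_t=\rho_tu_{t-1}+e_t,\qquad e_t=\sum_{R\in\cC_t}(h_R-g_R),
\end{equation}
and $e_t$ involves only the translates with $k\ge1$. By (a), $u_t=0$ on $2R$ for $R\in\cC_t$. A later step $t'$ enlarges the support by at most $M^{1-t'}/8$ in the maximum norm. The sum of these quantities over $t'>t$ is at most $M^{-t}/4$. Hence $u_T$ vanishes near $\overline R$ for every $R\in\cC$. Thus $u_T\in\mathcal D(\rn\setminus E)$, and its support is within distance $\sqrt n$ of $\supp\varphi$.

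\emph{Step 4: amplitudes.} The expression
\[
|g|_t(x)=\sum_{|\alpha|\le K}M^{-t|\alpha|}|\Dd^\alpha g(x)|/\alpha!
\]
is submultiplicative in $g$ and non-increasing in $t$. Put $\sigma_R=\sup_x|h_R|_t(x)$ for $R\in\cC_t$. By \eqref{recursion},
\[
u_{t-1}=\varphi\prod_{0<i<t}\rho_i+\sum_{0<t'<t}e_{t'}\prod_{t'<i<t}\rho_i .
\]
Since $|\rho_i|_t\le1+CM^{i-t}$ for $i<t$, each of these products has $|\cdot|_t\le C$. Consequently
\begin{equation}\label{amplitude}
\sigma_R\le C_\varphi+C\sum_{R'\in\mathcal I(R)}\sigma_{R'} .
\end{equation}
Here $\mathcal I(R)$ consists of the $R'\in\cC$ of smaller rank than $R$ such that $3R$ meets $3R'+ky_{R'}$ for some $k\in\{1,\dots,L\}$.

By (b), $\mathcal I(R)$ contains at most $C$ cubes of each rank. Every $R'\in\mathcal I(R)$ satisfies $R'\to R$. Moreover, if $R',R''\in\mathcal I(R)$ have ranks $t'>t''$, then $R''\to R'$. Indeed, for some $k$ every point of $R'$ has distance at most
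\[
2M^{-t'}+M^{1-t'}/8+3M^{-t}\le M^{-t''}
\]
from $3R''+ky_{R''}$ in the maximum norm.

Let the \emph{depth} of $R$ be the largest $l$ for which there is a chain $R_0\to\dots\to R_l=R$, and let $\cC^{(l)}$ be the family of cubes of depth $l$. We have just seen that the members of $\mathcal I(R)$ have smaller depth than $R$, and that members of equal depth have equal rank. So there are at most $C$ of each depth. Induction in \eqref{amplitude} gives
\[
\sigma_R\le C_\varphi A^l,\qquad R\in\cC^{(l)},
\]
with $A$ independent of $M$. Each cube of depth $l\ge1$ has a predecessor of depth $l-1$. Thus (c) and \eqref{total} give $\omega(\cC^{(l)})\le C\delta^l\varepsilon$.

Put $\varrho=\min\{p,q,1\}$ and $\vartheta=\min\{\theta,1\}/q$. Proposition~\ref{known}(ii) and \eqref{sub} yield
\[
\|\varphi-u_T\,|\,\B\|^\varrho\le C_{M,\varphi}\sum_lA^{l\varrho}\|\mathbf 1_{\cC^{(l)}}\|^\varrho
\le C_{M,\varphi}\,\varepsilon^{\vartheta\varrho}\sum_l(A\delta^\vartheta)^{l\varrho}.
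\]
Fix $M$ so large that $A\delta^\vartheta\le\frac12$, and then let $\varepsilon\to0$.
\end{proof}

\subsection{Sets without trace measures}

In this subsection $\tau_j=2^{js}$ and $0<s<n/p$, so that $0<d<n$. All our examples come from one construction. It produces a Cantor set whose $d$-dimensional density follows prescribed profiles $g_k$ at certain levels $j_k$ and is much smaller in between.

\begin{construction}\label{cantor}
Fix an integer $\iota\ge2$ with $d_1:=n(1-1/\iota)>d$, and put $\epsilon=\min\{d,d_1-d\}$. Let $g_0=1,g_1,g_2,\dots$ be positive functions on $[0,1)$, where $g_k$ is constant on the dyadic intervals of some length $\ell_k$. We define levels $0=j_0<j_1<\cdots$ and families $\cK_j\subset\cQ_j$ of \emph{selected} cubes. Each selected cube receives a dyadic interval $I(Q)$, and the intervals of each level partition $[0,1)$.

Start with $\cK_0=\{[0,1)^n\}$ and the interval $[0,1)$. Suppose that level $j_{k-1}$ has been reached; $g_k$ may depend on the construction so far. Choose $j_k>j_{k-1}+k^2$ so large that $2^{-j_kd}\max g_k$ is less than $\ell_k$ and less than all $|I(Q)|$, $Q\in\cK_{j_{k-1}}$, and that
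\[
2^{n-d_1(j_k-j_{k-1})}<2^{-j_kd}\min g_k .
\]
Let $j_{k-1}\le j<j_k$ and $Q\in\cK_j$. If $\iota$ does not divide $j$ and $|I(Q)|>2^{-j_kd}\min_{I(Q)}g_k$, select all $2^n$ children of $Q$ and divide $I(Q)$ equally among them. Otherwise select one child and give it the interval $I(Q)$. Finally put
\[
\Gamma=\bigcap_j\bigcup_{Q\in\cK_j}\overline Q,\qquad
\delta_j=\sum_{Q\in\cK_j}2^{jd}|I(Q)|\,\mathbf 1_{I(Q)} .
\]
\end{construction}

The compact set $\Gamma$ is porous, because children are omitted at every $\iota$th level. Fix $t\in[0,1)$. From level $j_{k-1}$ on, the interval containing $t$ is divided at every permitted level until its length is at most $2^{-j_kd}g_k(t)$. By the choice of $j_k$ this happens by level $j_k$, and $g_k$ is constant on the resulting interval. That interval then stays unchanged up to level $j_k$. Therefore
\begin{gather}
2^{-n}g_k<\delta_{j_k}\le g_k,\label{peak}\\
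\delta_j\le2^n\max\big\{2^{-\epsilon(j-j_{k-1})}g_{k-1},\,2^{-\epsilon(j_k-j)}g_k\big\},\qquad j_{k-1}\le j<j_k .\label{valley}
\end{gather}

Let $\gamma(t)\in\Gamma$ be the common point of the closures of the selected cubes with $t\in I(Q)$. For $f\in\cS$ put
\[
F_j=\sum_{Q\in\cK_j}\lambda_Q(f)\mathbf 1_{I(Q)},\qquad a_j^p=\int_0^1F_j^p/\delta_j .
\]
Since $\int_{I(Q)}1/\delta_j=2^{-jd}$ for $Q\in\cK_j$, Proposition~\ref{known}(i) gives
\begin{equation}\label{upper}
|f(\gamma(t))|\le\sum_jF_j(t),\qquad\|(a_j)\,|\,\ell_q\|\le C\|f\,|\,\B\| .
\end{equation}

In the other direction, suppose that \eqref{trace} holds for some probability measure $\mu$ on $\Gamma$. Apply it to $\sum\lambda_Q\psi_Q$, modified as in Remark~\ref{holes}. For $\lambda\ge0$ supported on finitely many selected cubes we get
\begin{equation}\label{test}
\int\Big(\sum_Q\lambda_Q\mathbf 1_{\overline Q}\Big)^r\dint\mu\le C\|\lambda\|^r .
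\end{equation}
Each point of $\Gamma$ lies in the closure of a selected cube of any given level, and hence in the closures of its ancestors. Summing \eqref{test} over finitely many such sequences $\lambda^i$ therefore gives
\begin{equation}\label{family}
\min_{[0,1)}\ \sum_i\Big(\sum_Q\lambda_Q^i\mathbf 1_{I(Q)}\Big)^r\le C\sum_i\|\lambda^i\|^r .
\end{equation}

\begin{proposition}\label{examples}
Let $0<s<n/p$ and $0<r<\infty$. Assume one of the following:
\begin{center}
\begin{tabular}{ll}
{\upshape(i)} $r>p$;&{\upshape(ii)} $1\le q<p$ and $r>q$;\\
{\upshape(iii)} $q<\min\{p,1\}$ and $r\ge q$;&{\upshape(iv)} $p<1$ and $q=\infty$.
\end{tabular}
\end{center}
Then there is a compact porous set $\Gamma$ such that $\DG$ is not dense, while \eqref{trace} fails for every probability measure on $\Gamma$.
\end{proposition}

\begin{proof}
We use Construction~\ref{cantor}. In each case we prove
\begin{equation}\label{min}
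\min_\Gamma|f|\le C\|f\,|\,\B\|,\qquad f\in\cS .
\end{equation}
This shows that a test function equal to $1$ on $\Gamma$ has positive distance from $\DG$. We also contradict \eqref{test} or \eqref{family}. Write $H_N=\sum_{l=1}^N1/l$.

(i) Take $g_k=2^{-k}$. By \eqref{valley}, $\sum_j(\sup\delta_j)^u<\infty$ for every $u>0$. As $\|F_j\,|\,L_p\|\le a_j\sup\delta_j^{1/p}$, we have $\|\sum_jF_j\,|\,L_p\|\le C\sup_ja_j$. With \eqref{upper} this proves \eqref{min}. By \eqref{peak}, $\#\cK_{j_k}\le2^{n+k+j_kd}$. Apply \eqref{family} to the indicators of the individual cubes of $\cK_{j_k}$. We get $1\le C2^{k+j_kd(1-r/p)}$, which is false for large $k$ because $j_k\ge k^2$.

In (ii) and (iii) the indices $k\ge1$ enumerate the pairs $(N,i)$ with $N=2,4,8,\dots$ and $1\le i\le N$. Put $J_{N,i}=[\frac{i-1}N,\frac iN)$, with $i$ read modulo $N$.

(ii) Fix $q<u<\min\{p,r\}$. Let $g_k=N^{p/u-1}$ on $J_{N,i}$, and $g_k=N^{-p}$ elsewhere. Then $\|g_k^{1/p}\,|\,L_{p'}\|\le2N^{-1/u'}$. These numbers form a sequence in $\ell_{q'}$, since $q'>u'$. By \eqref{valley}, so do the numbers $\|\delta_j^{1/p}\,|\,L_{p'}\|$. H\"older's inequality gives
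\[
\int_0^1\sum_jF_j\le\sum_ja_j\|\delta_j^{1/p}\,|\,L_{p'}\|\le C\|(a_j)\,|\,\ell_q\|,
\]
which proves \eqref{min}. For fixed $N$ and $k=k(N,i)$, let $\lambda^i$ be the indicator of the cubes $Q\in\cK_{j_k}$ with $I(Q)\subset J_{N,i}$. By \eqref{peak}, $\|\lambda^i\|^p\le2^nN^{-p/u}$. So \eqref{family} would give $1\le CN^{1-r/u}$ for all $N$.

(iii) It suffices to consider $r=q$. Let $g_k=(N/l)^{p/q-1}$ on $J_{N,i+l}$, $1\le l\le N$. The increasing rearrangement of $1/g_k$ is at least $t^{p/q-1}$, also for $k=0$. Hence $\int_X1/g_k\ge\frac qp|X|^{p/q}$ for measurable $X\subset[0,1)$. On at least half of $X$ the same term attains the maximum in \eqref{valley}, so $|X|^{p/q}\le C\int_X1/\delta_j$. Taking $X=\{F_j>v\}$ gives $|\{F_j>v\}|\le Ca_j^qv^{-q}$. Since $q<1$,
\[
\Big|\Big\{\sum_jF_j\ge1\Big\}\Big|\le\sum_j\int_0^1\min\{F_j,1\}\le C\sum_ja_j^q .
\]
This proves \eqref{min}. For fixed $N$ and $k=k(N,i)$, let $\lambda^i$ be supported on $\cK_{j_k}$, with $\lambda^i_Q=(N/l)^{1/q}$ if $I(Q)\subset J_{N,i+l}$. By \eqref{peak}, $\|\lambda^i\|^p\le2^nH_N$. The left side of \eqref{family} equals $NH_N$. We would get $H_N\le CH_N^{q/p}$ for all $N$, which is false.

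(iv) We define generations $\cA_\nu$ of selected cubes, the intervals of each generation forming a partition of $[0,1)$. Let $\cA_1=\cK_0$. Given $\cA_\nu$, assign to its members $P$ the next $\#\cA_\nu$ unused indices $k(P)\ge1$, and put
\[
g_{k(P)}=\frac{|I(P)|}{\nu}\ \text{ on }I(P),\qquad
g_{k(P)}=\frac{|I(P')|}{\nu\,\#\cA_\nu}\ \text{ on }I(P'),\quad P'\in\cA_\nu\setminus\{P\}.
\]
The \emph{successors} of $P$ are the selected cubes of level $j_{k(P)}$ inside $P$. All successors of members of $\cA_\nu$ together form $\cA_{\nu+1}$. By \eqref{peak}, $P$ has $n_P\le2^n\nu2^{j_{k(P)}d}$ successors.

For each $P\in\cA_\nu$ with $\nu\le N$, choose independently a uniformly random set of $\lceil n_P/\nu\rceil$ successors. Let $\lambda$ be the indicator of all chosen cubes. Different $P$ use different levels and $q=\infty$, so $\|\lambda\|^p\le2^n+1$. Every $\gamma\in\Gamma$ lies in the closures of a chain $P_1\supset\dots\supset P_{N+1}$ with $P_\nu\in\cA_\nu$. The number of chosen cubes in this chain is a sum of independent Bernoulli variables, with mean at least $H_N$. By Chebyshev's inequality it is at least $H_N/2$ with probability at least $1-4/H_N$. Taking expectations in \eqref{test} gives a contradiction as $N\to\infty$.

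To prove \eqref{min}, assume that all $a_j\le1$. For $j_{k-1}\le j<j_k$, split $F_j=F_j^{(k-1)}+F_j^{(k)}$ according to which term attains the maximum in \eqref{valley}. Then
\[
\int_0^1(F_j^{(l)})^p/g_l\le2^{n-\epsilon|j-j_l|},\qquad l=k-1,k .
\]
Put $G_l=\sum_jF_j^{(l)}$. This function is constant on the intervals of level $j_{l+1}$, and $\int_0^1G_l^p/g_l\le C$ because $p<1$. Let $V_\nu=\sum_{P\in\cA_\nu}G_{k(P)}$, with $G_0$ added to $V_1$, and let $V_0=0$. Then $\sum_jF_j=\sum_\nu V_\nu$, and $V_\nu$ is constant on the intervals of generation $\nu+2$. The definition of the $g_k$ gives
\[
\frac1{|I(P)|}\int_{I(P)}V_\nu^p\le\frac C\nu,\qquad P\in\cA_\nu .
\]
Let $P_1=[0,1)^n$. By Markov's inequality, $P_\nu$ has a successor $P_{\nu+1}$ such that the means of both $V_{\nu-1}^p$ and $V_\nu^p$ over $I(P_{\nu+1})$ are at most three times their means over $I(P_\nu)$. Then $V_\nu^p\le9C/\nu$ on $I(P_{\nu+2})$.

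Let $\gamma\in\Gamma$ be the common point of the $\overline{P_\nu}$. Given $i$, take $N$ so large that $\sum_{j\le i}F_j\le\sum_{\nu\le N}V_\nu$ and that $P_{N+2}$ has level at least $i$. For $t\in I(P_{N+2})$ we obtain
\[
\sum_{j\le i}|f_j(\gamma)|\le\sum_{j\le i}F_j(t)\le C\sum_{\nu\ge1}\nu^{-1/p}.
\]
The series converges since $p<1$. Hence $|f(\gamma)|\le C$, and \eqref{min} follows.
\end{proof}

\subsection{Dichotomy results}

\begin{theorem}\label{main}
Let $\Gamma\subset\rn$ be closed. Let $0<p<\infty$ and $0<q\le\infty$, with $q<\infty$ if $p<1$. Let $\bm\tau$ be admissible, and assume one of the following:
\begin{itemize}
\item[\upshape(a)] $\tau_j=2^{js}$ with $s>0$;
\item[\upshape(b)] $\lowind>n(\frac1p-1)_+$;
\item[\upshape(c)] $\Gamma$ is porous.
\end{itemize}
Then exactly one of the following statements holds.
\begin{itemize}
\item[\upshape(i)] $\DG$ is dense in $\Bt(\rn)$, or in the closure of $\cS$ if $q=\infty$.
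\item[\upshape(ii)] There is a compactly supported probability measure $\mu$ on $\Gamma$ such that
\[
\|f\,|\,Y_{p,q}(\mu)\|\le C\,\|f\,|\,\Bt(\rn)\|,\qquad f\in\cS .
\]
\end{itemize}
Statement {\upshape(ii)} holds if and only if $c(E)>0$ for some compact $E\subset\Gamma$.
\end{theorem}

\begin{proof}
Under (ii), a test function equal to $1$ on $\supp\mu$ cannot be approximated from $\DG$. So the two statements exclude each other. If $c(E)>0$ for some compact $E\subset\Gamma$, then Proposition~\ref{measure} gives (ii).

Otherwise every compact $E\subset\Gamma$ is negligible. Under (b) or (c) this is Proposition~\ref{easy}. If (a) holds but (b) does not, then $p<1$, $q<\infty$ and $0<s<n/p$, so Corollary~\ref{content} and Proposition~\ref{hard} apply. Given $\varphi\in\mathcal D(\rn)$, let $E$ be the part of $\Gamma$ within distance $5n$ of $\supp\varphi$. The resulting approximations of $\varphi$ belong to $\DG$, which proves (i).
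\end{proof}

Let us say that $\B(\rn)$ has the \emph{$L_r$-dichotomy} if, for every closed $\Gamma\subset\rn$, either $\DG$ is dense or \eqref{trace} holds for some probability measure on $\Gamma$.

\begin{theorem}\label{exact}
Let $0<p,r<\infty$, $0<q\le\infty$ and $0<s<n/p$. Then $\B(\rn)$ has the $L_r$-dichotomy if and only if $r$ is allowed by the table \eqref{table}. In all other cases the alternative fails for a compact porous set.
\end{theorem}

\begin{proof}
If $r$ is allowed, then $Y_{p,q}(\mu)\hookrightarrow L_r(\mu)$ for every probability measure $\mu$, and Theorem~\ref{main} applies. All remaining cases are covered by Proposition~\ref{examples}.
\end{proof}

In the non-convex range the alternative can be decided without reference to function spaces.

\begin{corollary}\label{frostman}
Let $0<p,q<\infty$ with $p\le1$ or $q<1$, and let $0<s<n/p$. Put $d=n-sp$ and $\theta=q/p$, and let $\Gamma$ be closed. Then $\DG$ fails to be dense in $\B(\rn)$ if and only if there is a compactly supported probability measure $\mu$ on $\Gamma$ with the following property.
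\begin{itemize}
\item[\upshape(i)] If $\theta\ge1$: the sequence $\big(2^{jd}\max_{Q\in\cQ_j}\mu(Q)\big)_j$ belongs to $\ell_{\theta'}$.
\item[\upshape(ii)] If $\theta<1$: there is $C$ such that $\mu(Q_1\cup\dots\cup Q_N)\le C(N2^{-jd})^\theta$ for all $j$, $N$ and $Q_1,\dots,Q_N\in\cQ_j$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{main} and Corollary~\ref{content}, density fails exactly when $c^*(E)>0$ for some compact $E\subset\Gamma$. This condition depends only on $d$ and $\theta$. We may therefore replace $(p,q,s)$ by $(1,\theta,n-d)$, for which no moments are needed.

If density fails, take $\mu$ from Theorem~\ref{main}. For $\theta\ge1$ test its inequality with finite sums $\sum_jt_j\psi_{Q_j}$, where $t_j\ge0$ and $Q_j\in\cQ_j$ has maximal measure. Duality of sequence spaces gives (i). For $\theta<1$ test it with $\psi_{Q_1}+\dots+\psi_{Q_N}$ to get (ii).

Conversely, let $\mu$ have the stated property, and cover $\supp\mu$ by dyadic cubes, $N_j$ of them of level $j$. Summing the measures over the levels, and using H\"older's inequality in case (i), gives $1\le C\sum_j(N_j2^{-jd})^\theta$. Thus $c^*(\supp\mu)>0$.
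\end{proof}

\begin{remark}
Under assumption (b), Theorem~\ref{main} has a quantitative form. For compact $E\neq\emptyset$ let $\operatorname{cap}(E)$ be the infimum of $\|f\,|\,\Bt\|$ over $f\in\cS$ with $|f|\ge1$ on $E$. The proof of Proposition~\ref{easy}, with $1$ in place of $\varphi$, gives $\operatorname{cap}(E)\le Cc(E)$. By \eqref{quant}, the infimum over all probability measures $\mu$ on $E$ of the norm of the trace in $Y_{p,q}(\mu)$ is at most $C/\operatorname{cap}(E)$. It is trivially at least $1/\operatorname{cap}(E)$.

In contrast, the set of Proposition~\ref{examples}(iv) has positive capacity, but no non-zero measure on it satisfies $\mu(E)\le\operatorname{cap}(E)^p$ for all compact $E$. Such a measure would admit a trace in $L_{p,\infty}(\mu)$. So for $p<1$ and $q=\infty$ Besov capacities display the behaviour of the pathological submeasures of \cite{HC}.
\end{remark}

\begin{remark}
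One cannot demand $\supp\mu=\Gamma$ in Theorem~\ref{main}, because $\Gamma$ may have isolated points of capacity zero. Nor does part (a) extend to $s<0$. In that case $e^{ikx_1}\varphi\to0$ in $\B(\rn)$ as $k\to\infty$ for every test function $\varphi$, so \eqref{trace} never holds. Yet $\DG$ is not dense when $\Gamma$ is a ball.
\end{remark}

\end{document}
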